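\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Osc}{{\rm Osc}}
\newcommand{\dg}{{\rm deg}}
\newcommand{\II}{{\mathfrak I}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Products in chiral rings]{Products in the chiral rings of vertex algebras of mirror symmetry}
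\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the products in the chiral rings of the $N=2$ vertex
algebras attached to dual reflexive Gorenstein cones. The three-point
functions are finite sums of products of toric residues, for all
non-degenerate coefficient functions. This upgrades Borisov's description
of the chiral rings as vector spaces to a description as rings, and
answers a question of his. We also show that the $B$-ring does not depend
on the K\"ahler parameters.
\end{abstract}

\maketitle

\section{Introduction}

An $N=(2,2)$ superconformal field theory has two chiral rings, which are
exchanged by mirror symmetry. Their structure constants are the Yukawa
couplings, the source of the enumerative predictions of the theory. In the
toric setting these rings have a mathematical definition. To dual reflexive
Gorenstein cones $K$, $K^*$ and coefficient functions $f$, $g$, Borisov
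\cite{B1} attached an $N=2$ vertex algebra $V_{f,g}$. If the cones come
from a Calabi-Yau hypersurface, then $f$ is its equation and $g$ plays the
role of the K\"ahler parameters.

The main result of \cite{B2}, Theorem 7.6, states that for \emph{strongly}
non-degenerate $f$ and $g$ the $A$-ring and the $B$-ring of $V_{f,g}$ are
isomorphic \emph{as vector spaces} to the stringy cohomology space
$$
W_{f,g}\cong\bigoplus_{\theta\subseteq K}R_1(\theta,f)\otimes R_1(\theta^*,g)
$$
of Borisov and Mavlyutov \cite{BM}. The products are not determined there.
Whether they can be described without vertex algebras is
\cite[Question 8.5]{B2}, and the problem is raised again in \cite{B3}.
The difficulty is that the product of two standard representatives leaves
the small complex which calculates $W_{f,g}$.

We solve this problem for all dual reflexive Gorenstein cones, of any
dimension and index, and for all non-degenerate $f$ and $g$. The space
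$W_{f,g}$ is spanned by monomials $x^my^n$, where $m$ and $n$ lie in the
interiors of dual faces. In short form, our main result is the following.

\medskip\noindent
{\bf Theorem \ref{main}.}
\emph{Let $f$ and $g$ be non-degenerate. The $B$-ring of $V_{f,g}$ is a
Frobenius superalgebra with underlying space $W_{f,g}$. For an explicit
spanning set of triples $a_i=x^{m_i}y^{n_i}$, the three-point function is
either zero or
$$
\Tr(a_1a_2a_3)=\pm\delta^2\sum_E
\Res_{\tau^*}\Big(x^{m_1+m_2+m_3-\dg}\prod_{e\in E}f_e\Big)\,
\Res_\tau\Big(\frac{y^{n_1+n_2+n_3}}{J_E}\Big).
$$
The $A$-ring is given by the same formula with $(K,f)$ and $(K^*,g)$
exchanged.}

\medskip
Here $\tau$ is the face of $K^*$ which contains $n_1+n_2+n_3$ in its
interior, and $E$ runs over certain Cayley decompositions of $\tau$. The
$f_e$ are parts of $f$, the $J_E$ are Jacobians of parts of $g$, and $\Res$
is the toric residue. The sign, the determinant $\delta$ and the vanishing
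conditions are all explicit. We also prove the decoupling of parameters
that is expected in physics.

\medskip\noindent
{\bf Theorem \ref{decouple}.}
\emph{For a fixed non-degenerate $f$, the $B$-rings of $V_{f,g}$ are
isomorphic for all non-degenerate $g$.}

\medskip
Let us describe the closest earlier work. The product on the single summand
of $W_{f,g}$ that contains the unit was understood in \cite{B2,B3}.
Mavlyutov \cite{M1,M2} calculated a subring of $H^*(X,\wedge^*T_X)$ for a
semiample Calabi-Yau hypersurface $X$ in a simplicial toric variety. It
includes cubic couplings of non-polynomial deformations, and corresponds
to faces of $K^*$ of dimension zero and two, see Example \ref{edge}. For
Landau-Ginzburg orbifolds, products of twisted sectors were given by
Basalaev, Takahashi and Werner \cite{BTW} and by Shklyarov \cite{Sh}. These
last four papers do not concern $V_{f,g}$. In \cite{B4} Borisov corrected the
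calculation of the cohomology of the small complex and introduced its de
Rham version. We use both results. The products in \cite{B4} are still
defined through vertex algebras and require strong non-degeneracy.

Section \ref{sec.va} fixes the conventions. Sections \ref{sec.res} and
\ref{sec.cay} define the ingredients of the formula and use only toric
geometry. In Section \ref{sec.nd} we remove the assumption of strong
non-degeneracy, and in Section \ref{sec.tr} we construct the trace. The
main theorem is proved in Section \ref{sec.main} and the independence of
$g$ in Section \ref{sec.dec}. We end with some open questions.

\section{Vertex algebras of mirror symmetry}\label{sec.va}

Let $M$ and $N$ be dual lattices, and let $K\subset M_\RR$ and
$K^*\subset N_\RR$ be dual reflexive Gorenstein cones. Thus there are
$\dg\in M$ and $\dg^*\in N$ such that $K$ and $K^*$ are generated by the
finite sets
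$$
\Delta=\{\mu\in K\cap M:\mu\cdot\dg^*=1\},\qquad
\Delta^*=\{\nu\in K^*\cap N:\dg\cdot\nu=1\}.
$$
For a face $\sigma$ we write $\sigma^*$ for the dual face, $\sigma^\circ$
for the relative interior, $\CC\sigma$ for the linear span and $N_\sigma$
for the lattice in this span. Monomials are written $x^m$ for $m\in M$ and
$y^n$ for $n\in N$, and $\CC[X]$ is the span of the monomials with
exponents in $X$. The degree of $y^n$ is $\dg\cdot n$.

We view the coefficient functions as polynomials
$f=\sum_{\mu\in\Delta}f(\mu)x^\mu$ and
$g=\sum_{\nu\in\Delta^*}g(\nu)y^\nu$. For a linear function $\xi$ put
$\partial_\xi y^n=(\xi\cdot n)y^n$. Let $\II_\sigma\subseteq\CC[\sigma]$ be
the ideal generated by all $\partial_\xi g|_\sigma$. The function $g$ is
\emph{non-degenerate} if $\CC[K^*]/\II_{K^*}$ is finite-dimensional.
Equivalently, for each face $\sigma\neq0$ the $\partial_\xi g|_\sigma$ have
no common zero on the torus. The space $R_1(\sigma,g)$ is the image of
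$\CC[\sigma^\circ]$ in $\CC[\sigma]/\II_\sigma$. The same definitions apply
to $(K,f)$. \emph{Throughout the paper $f$ and $g$ are non-degenerate.}

We use the lattice vertex algebra of \cite[Section 3]{B2}, written as
$$F=\CC[M]\otimes\CC[N]\otimes\Osc.$$
Here $\Osc$ is the free supercommutative algebra on the bosonic oscillators
$\alpha_{-k}$, $k\geq1$, and the fermionic oscillators $\alpha^{(k)}$,
$k\geq0$, which depend linearly on $\alpha\in M_\CC\oplus N_\CC$. The
fermionic fields are $\alpha^{ferm}(z)=\sum_{k\in\ZZ}\alpha^{(k)}z^k$. The
nonzero supercommutators are
$$
[m_j,n_k]=j(m\cdot n)\delta_{j+k,0},\qquad
[m^{(j)},n^{(k)}]=(m\cdot n)\delta_{j+k,-1}.
$$
The field of $x^my^n$ acts on $x^{m'}y^{n'}\Osc$ by
\begin{equation}\label{vertex}
x^my^n(-z)^{m\cdot n'}z^{m'\cdot n}\,\Theta^-_{m+n}(z)\Theta^+_{m+n}(z),
\quad
\Theta^\pm_\alpha(z)=\exp\Big(-\sum_{\pm k>0}\frac{\alpha_kz^{-k}}k\Big).
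\end{equation}
Let $\oint$ denote the coefficient of $z^{-1}$. The operators
$$
D_\mu=\oint\mu^{ferm}(z)x^\mu(z),\qquad D_\nu=\oint\nu^{ferm}(z)y^\nu(z)
$$
are odd derivations. Two of the same kind anticommute, and so do $D_\mu$
and $D_\nu$ if $\mu\cdot\nu\geq0$. The algebra $V_{f,g}$ is the cohomology
of $F$ with respect to
$$D=D_f+D_g,\qquad D_f=\sum f(\mu)D_\mu,\qquad D_g=\sum g(\nu)D_\nu.$$

We call the eigenvalue of the Hamiltonian $H_B$ the \emph{weight}. By
\cite[Proposition 6.1]{B2}, the monomial $x^{m-\dg}y^n$ has weight
$m\cdot n$, the oscillators $\alpha_{-k}$ and $n^{(k)}$ have weight $k$, and
$m^{(k)}$ has weight $k+1$. The \emph{fermion number} is $1$ for $n^{(k)}$
and $-1$ for $m^{(k)}$. Both differentials preserve the weight. The fermion
number is raised by one by $D_g$ and lowered by one by $D_f$.

If $V_{f,g}$ has no negative weights, then the fields of weight zero
supercommute, and $ab=a_{(-1)}b$ makes the weight zero part a
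supercommutative ring \cite[Proposition 2.6 and its proof]{B2}. This is the
$B$-ring.

\begin{remark}\label{AB}
Exchanging $M$ and $N$ replaces the sign $(-1)^{m\cdot n'}$ in
\eqref{vertex} by $(-1)^{m'\cdot n}$. The rescaling
$x^my^n\mapsto(-1)^{m\cdot n}x^my^n$ identifies the two vertex algebras and
their differentials. So the $A$-ring is the $B$-ring of the exchanged data,
and we only discuss the latter.
\end{remark}

For $\Psi\in\wedge N_\CC$ let $\Psi^{(k)}$ be the result of replacing each
vector $b$ by $b^{(k)}$. The \emph{small complex} $V\subset F$ is spanned by
the $x^{m-\dg}y^n\Psi^{(0)}$ with $m\in K$, $n\in K^*$ and $m\cdot n=0$. By
the proof of \cite[Proposition 7.3]{B2}, it is the complex studied in
\cite{BM,B4}.

\begin{theorem}[{\cite[Theorem 3.1 and its proof]{B4}}]\label{small}
The cocycles $x^{-\dg}AB\,\Psi^{(0)}$ with $A\in\CC[(\sigma^*)^\circ]$,
$B\in\CC[\sigma^\circ]$ and $\Psi\in\wedge^{\dim\sigma}\CC\sigma$ induce an
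isomorphism
$$
W_{f,g}:=\bigoplus_{\sigma\subseteq K^*}R_1(\sigma^*,f)\otimes
R_1(\sigma,g)\otimes\wedge^{\dim\sigma}\CC\sigma\ \longrightarrow\ H(V,D).
$$
\end{theorem}

We call these cocycles \emph{standard}, and write $[m,n,\Psi]$ for the one
with $A=x^m$ and $B=y^n$. The vacuum is $[\dg,0,1]$.

\section{Toric residues}\label{sec.res}

Let $\sigma$ be a face of dimension $d$. The ring $\CC[\sigma]$ is
Cohen-Macaulay with canonical module $\CC[\sigma^\circ]$. The local
cohomology of $\CC[\sigma^\circ]$ at the origin is $\CC[-\sigma]$, placed in
cohomological degree $d$ \cite[Section 6.3]{BH}. Since $\II_\sigma$ is
generated by a system of parameters of degree one, the degree $d$ part
$T_\sigma$ of $\CC[\sigma^\circ]/\II_\sigma\CC[\sigma^\circ]$ is
one-dimensional, and multiplication gives a perfect pairing
\begin{equation}\label{dual}
\CC[\sigma]/\II_\sigma\ \times\
\CC[\sigma^\circ]/\II_\sigma\CC[\sigma^\circ]\ \longrightarrow\ T_\sigma .
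\end{equation}
In particular, the second factor vanishes in degrees $>d$. If
$\sigma\neq0$, the first factor vanishes in degrees $\geq d$. Put
$dg=\sum g(\nu)y^\nu\otimes\nu$. The cohomology of the Koszul complex
$(\CC[\sigma]\otimes\wedge N_\CC,\,dg|_\sigma\wedge)$ is a sum of copies of
$\CC[\sigma]/\II_\sigma$ in exterior degrees $\geq d$. Therefore
\begin{equation}\label{exact}
\Big(\bigoplus_k\CC[\sigma]_k\otimes\wedge^kN_\CC,\ dg|_\sigma\wedge\Big)
\quad\text{is exact for }\sigma\neq0 .
\end{equation}

The following functional is the toric residue of Cox \cite{C}, normalized
by flags in the manner of \cite{CCD,KS}. We include the proof because we
need the exact signs.

\begin{proposition}\label{res}
There are unique linear maps $\Res_\sigma\colon\CC[\sigma^\circ]\to\CC$ which
factor through the projections to $T_\sigma$ and satisfy $\Res_0(1)=1$ and
\begin{equation}\label{facet}
\Res_\sigma(B\,\partial_\xi g|_\sigma)=\Res_{\sigma'}(B),\qquad
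B\in\CC[\sigma'^\circ],
\end{equation}
for every facet $\sigma'\subset\sigma$ with primitive inner normal
$\xi\colon N_\sigma\to\ZZ$. The form $\Res_\sigma(BB')$ is a perfect pairing
on $R_1(\sigma,g)$.
\end{proposition}

\begin{proof}
Filter the complex \eqref{exact} by the dimension of the face $\sigma'$ that
contains the exponent in its interior. The graded piece of $\sigma'$ has
cohomology $T_{\sigma'}\otimes\wedge^{\dim\sigma'}N_{\sigma'}$, in degree
$\dim\sigma'$. So these spaces form an exact complex. The components of its
differential are the multiplications in \eqref{facet}, tensored with the
incidence maps of the orientations.

The square of the differential is zero. Hence two complete flags of faces
that differ in one place send $1\in T_0$ to the same element of $T_\sigma$.
Any two flags are connected by such moves, so all of them give the same
element $t_\sigma$. By induction and exactness at the last term,
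$t_\sigma\neq0$. We put $\Res_\sigma(t_\sigma)=1$. The last claim follows
from \eqref{dual}.
\end{proof}

For a face $\theta$ of $K$ we define $\Res_\theta$ in the same way, using
$f$.

\section{Cayley systems}\label{sec.cay}

In this section we give a meaning to the division by $J_E$ in the main
formula, and find the monomials to which the formula applies.

\begin{definition}
A \emph{Cayley system} on a face $\sigma$ of $K^*$ is a possibly empty set
$E=\{e_1,\dots,e_l\}$ of nonzero homomorphisms $N_\sigma\to\ZZ$ such that
$e_j\geq0$ and $\sum e_j\leq\dg$ on $\sigma$. Its \emph{support} is the
face $\rho\subseteq\sigma$ on which $\sum e_j=\dg$.
\end{definition}

The $e_j$ take the value $1$ on disjoint subsets of $\Delta^*\cap\sigma$ and
vanish on its other points. They define a $\ZZ^l$-grading
$\CC[\sigma^\circ]=\bigoplus_{{\bf k}\geq{\bf 1}}\CC[\sigma^\circ]_{\bf k}$.
We write ${\bf 1},{\bf 2},{\bf 3}$ for constant vectors and $\varepsilon_j$
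for the basis vectors of $\ZZ^l$. Let $G_j=\partial_{e_j}g|_\sigma$, which is
the part of $g|_\sigma$ with $e_j=1$. Choose $\nu_j\in\Delta^*\cap\sigma$ with
$e_j\cdot\nu_j=1$. If $\dim\rho=2l$ and
$0\neq\omega_0\in\wedge^{2l}\CC\rho$, we define $J_E\in\CC[\rho]$ by
\begin{equation}\label{jac}
J_E\,\omega_0=(\nu_1\wedge dG_1)\wedge\dots\wedge(\nu_l\wedge dG_l).
\end{equation}

The proofs need more notation. Let $\rho'\subseteq\sigma$ be the face on
which all $e_j$ vanish. Let $\Lambda\subseteq N_\rho$ be the common kernel of
the $e_j$, a lattice of rank $\dim\rho-l$. Put $p_j=y^{\nu_j}$ and
$g_j=G_j/p_j\in\CC[\Lambda]$. Let $P_j\subset\Lambda_\RR$ be the convex hull
of the $\nu-\nu_j$ for $\nu\in\Delta^*\cap\sigma$ with $e_j\cdot\nu=1$. For
$I\subseteq\{1,\dots,l\}$ let $\Lambda_I$ be the real span of the $P_j$,
$j\in I$, and let $\Lambda'=\Lambda_\RR\cap\RR\rho'$. Finally put
$$
\OO(S)=\CC[\Lambda]/(g_1,\dots,g_l),\qquad
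\BB=\CC[\sigma^\circ+\Lambda_\RR]\otimes_{\CC[\Lambda]}\OO(S).
$$
Then $\BB$ is a $\ZZ^l$-graded module over $\CC[\sigma]$ and $\OO(S)$. Since
$\sigma^\circ+\Lambda_\RR=\sum\RR_{>0}\nu_j+\rho'^\circ+\Lambda_\RR$, we have
$\BB_{\bf k}=p_j\BB_{{\bf k}-\varepsilon_j}$ whenever $k_j\geq2$.

\begin{lemma}\label{koszul}
Suppose that $\dim\rho\leq2l$.

{\rm(a)} The differentials of $g_1,\dots,g_l$ are linearly independent at
every point of $S$. In particular, $S$ is empty if $\dim\rho<2l$.

{\rm(b)} For ${\bf k}\geq{\bf 2}$ the map
$\CC[\sigma^\circ]_{\bf k}\to\BB_{\bf k}$ is surjective, with kernel
$\sum_jG_j\CC[\sigma^\circ]_{{\bf k}-\varepsilon_j}$.

{\rm(c)} The map $\CC[\sigma^\circ]_{\bf 1}\to\BB_{\bf 1}$ is surjective if
$\dim\rho=2l$ and $\dim(\Lambda_I+\Lambda')\neq|I|$ for all proper subsets
$I$.
\end{lemma}

\begin{proof}
For a linear function $\xi$ on $\Lambda_\RR$ let $g_j^\xi$ be the part of
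$g_j$ on the face of $P_j$ where $\xi$ is minimal. For any $I$, the sum
$\sum_{j\in I}p_jg_j^\xi$ is the restriction of $g$ to a face of $\rho$.
Suppose that at a common zero of the $g_j^\xi$ there is a relation
$\sum_{j\in I}c_j\,dg_j^\xi=0$ with $I\neq\emptyset$ and all $c_j\neq0$.
Setting $p_j=c_j$ gives a critical point of this restriction on the torus,
which is impossible. So the differentials are independent at all common
zeros. For $\xi=0$ this is (a). For $\xi\neq0$ the $g_j^\xi$ depend, up to
monomial factors, on fewer than $l$ variables, so they have no common zeros.

We prove (b) and (c) on each coset of $\Lambda$ separately. The intersection
of $\sigma$ with the corresponding real coset is a translate of
$\sum k_jP_j+P'$. Here $P'$ is a slice through the interior of $\rho'$, so it
is a rational polytope whose affine span is a translate of $\Lambda'$. The
monomials of $\CC[\sigma^\circ]$ in the coset are the interior lattice points
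of this intersection. Put $P=P'+\sum(k_j-1)P_j$.

Take a smooth complete toric variety $X$ with character lattice $\Lambda$ on
which $P$ defines a nef $\QQ$-divisor $Z$ and the $P_j$ define nef divisors
$Z_j$. By the first paragraph, the sections $g_j$ of $\OO(Z_j)$ cut out $S$
transversally in $X$. So $\OO_S$ has a Koszul resolution with the terms
$$
L_I=\OO\Big(K_X+\lceil Z\rceil+\sum_{j\in I}Z_j\Big)
\quad\text{in degree }|I|-l .
$$
Sections of $L_I$ are spanned by the interior lattice points of
$P_I=P+\sum_{j\in I}P_j$. By the Batyrev-Borisov vanishing theorem
\cite[Theorem 9.3.5]{CLS} and Serre duality, $H^i(L_I)=0$ for
$i\neq\dim X-\dim P_I$.

In case (b) every $P_I$ has full dimension. So the resolution stays exact on
global sections, which is the claim. In case (c) the cohomology of $L_I$ lies
in total degree $|I|-\dim(\Lambda_I+\Lambda')$ of the hypercohomology spectral
sequence. This is nonzero for proper $I$, which gives the surjectivity.
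\end{proof}

\begin{proposition}\label{cayley}
Let $E$ be a Cayley system on $\sigma$ with $l$ elements and support $\rho$.

{\rm(a)} If $\dim\rho<2l$, then $R_1(\sigma,g)=0$.

{\rm(b)} If $\dim\rho=2l$, then every $h\in\CC[\sigma^\circ]_{\bf 3}$ can be
written as
\begin{equation}\label{divide}
h=J_Eh'+\sum_jG_jh_j,\qquad h'\in\CC[\sigma^\circ]_{\bf 2},\quad
h_j\in\CC[\sigma^\circ]_{{\bf 3}-\varepsilon_j}.
\end{equation}
The number $\Res_\sigma(h/J_E):=\Res_\sigma(h')$ depends neither on this
expression nor on the $\nu_j$.

{\rm(c)} If $\dim\rho=2l$, then $R_1(\sigma,g)$ is spanned by
$\CC[\sigma^\circ]_{\bf 1}$.
\end{proposition}

\begin{proof}
We have $G_j\in\II_\sigma$. So by Lemma \ref{koszul}(b) the restriction of
$\Res_\sigma$ to $\CC[\sigma^\circ]_{\geq{\bf 2}}$ factors through
$\BB_{\geq{\bf 2}}/\II_\sigma\BB_{\geq{\bf 2}}$. Products of two elements of
$\CC[\sigma^\circ]$ lie in $\CC[\sigma^\circ]_{\geq{\bf 2}}$. By the duality in
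Proposition \ref{res} we conclude:
\begin{equation}\label{local}
\text{if $h\in\CC[\sigma^\circ]$ maps into $\II_\sigma\BB$, then $h=0$ in
$R_1(\sigma,g)$.}
\end{equation}
In case (a) we have $\BB=0$, and the claim follows.

Let $\dim\rho=2l$. On $S$ we have $dG_j=p_j\,dg_j\in\Lambda_\CC$. So $J_E$
acts on $\BB$ as $p_1\cdots p_l$ times a unit of $\OO(S)$, and this action
does not depend on the $\nu_j$. Thus $J_E\colon\BB_{\bf 2}\to\BB_{\bf 3}$ is
bijective, and (b) follows from Lemma \ref{koszul}(b).

To prove (c), observe that for a linear function $\xi$ which vanishes on all
$\nu_j$,
\begin{equation}\label{rel}
\partial_\xi g|_\sigma=\sum_jp_j\,\partial_\xi g_j+\partial_\xi g|_{\rho'} .
\end{equation}
The Jacobian matrix of the $g_j$ is invertible over $\OO(S)$. So we can solve
for the $p_j$, and we get $\BB=\BB_{\bf 1}+\II_\sigma\BB$. By \eqref{local},
this proves (c) whenever the hypothesis of Lemma \ref{koszul}(c) holds.

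In general we may assume that $R_1(\sigma,g)\neq0$. Then (a) gives
$\dim\Lambda_I\geq|I|$ for all $I$. Choose a minimal $I$ with
$\dim(\Lambda_I+\Lambda')=|I|$. It exists because the full set has this
property. Then $\dim\Lambda_I=|I|$ and $\Lambda'\subseteq\Lambda_I$. The
subsystem $\{e_j:j\in I\}$ satisfies the hypothesis of Lemma
\ref{koszul}(c), because $I$ is minimal and passing to the subsystem can only
enlarge $\Lambda'$. So $R_1(\sigma,g)$ is spanned by monomials with $k_j=1$
for $j\in I$.

It remains to discard the monomials with $k_j\geq2$ for some $j\notin I$.
Since $\Lambda'\subseteq\Lambda_I$, every linear function on
$\Lambda_\RR/\Lambda_I$ extends to a $\xi$ which vanishes on $\rho'$ and on
all $\nu_j$. For such $\xi$ the right side of \eqref{rel} is
$\sum_{j\notin I}p_j\partial_\xi g_j$. The coefficients form a diagonal block
of the block triangular Jacobian matrix, and this block is invertible. Hence
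$p_j\BB\subseteq\II_\sigma\BB$ for $j\notin I$, and \eqref{local} finishes the
proof.
\end{proof}

Vanishing statements like (a) are known in the theory of thin polytopes, see
\cite{BKN,Se}.

\section{Chiral rings for non-degenerate coefficient functions}\label{sec.nd}

Let $F^+=\CC[M]\otimes\CC[K^*]\otimes\Osc$. The next statement and its proof
are due to Borisov \cite[Proposition 8.2]{B1}.

\begin{lemma}\label{key}
The inclusion $F^+\subset F$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Enumerate $\Delta$ as $\mu_1,\mu_2,\dots$. It suffices to show that the
subquotient where $\mu_i\cdot n<0$ and $\mu_j\cdot n\geq0$ for $j<i$ is exact.
Write $x^{k\mu_i}=\sum_bh_b\,\partial_bf$, where $h_b\in\CC[K]$ and $b$ runs
over a basis of $N$. Put $\eta=\sum_bx^{-k\mu_i}h_b\,b^{(0)}$. Then
$D_f\eta=1$, and $D_\nu\eta=0$ if $\mu_i\cdot\nu=0$. So
$[D,\eta_{(-1)}]=1+(D_g\eta)_{(-1)}$, and the second term increases
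$\mu_i\cdot n$. This is an automorphism of the subquotient which is homotopic
to zero.
\end{proof}

By \eqref{vertex}, the operator $D_g$ is linear over $\CC[K^*]$. So for
$m\in M$ and a finitely generated $N$-graded $\CC[K^*]$-module $\MM$ we have a
complex
$$F_m(\MM)=(x^{m-\dg}\MM\otimes\Osc,\ D_g).$$
For $A\subseteq\Delta^*$ let $H^i_A(\MM)$ be the local cohomology with respect
to the ideal $(y^\nu:\nu\in A)$. The filtration in the next proof comes from
\cite[Proposition 6.3]{B2}. We replace the degeneration used there by a weight
estimate for local cohomology, a device familiar from quantization theorems
such as \cite{T}.

\begin{lemma}\label{estimate}
Suppose that $F_m(\MM)$ has cohomology of weight $h$ and fermion number $q$.
Then for every $A$ there are $i$ and $n$ with $H^i_A(\MM)_n\neq0$ such that
$\Osc$ has a nonzero element of weight $h-m\cdot n$ and fermion number $q-i$.
\end{lemma}

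\begin{proof}
Filter by the number of bosonic oscillators from $N$ minus the number of those
from $M$. The filtration is finite for fixed weight and degree in $y$.
Nonconstant terms of $\Theta_\nu^\pm$ raise this number, so the associated
graded differential is
$$d_0=\sum_\nu g(\nu)y^\nu\,\nu^{(-m\cdot\nu)}.$$
For $\xi\in M$, the anticommutator of $d_0$ with a suitable finite sum
$\sum_k\xi^{(k)}$ is $\partial_\xi g$. A power of each $y^\nu$ lies in
$\II_{K^*}$, so $d_0$ becomes exact when some $y^\nu$ is inverted. Therefore
the cohomology of $d_0$ does not change if $\MM$ is replaced by its extended
\v Cech complex for the $y^\nu$, $\nu\in A$. The spectral sequence that starts
with $H_A^*(\MM)\otimes\Osc$ gives the claim.
\end{proof}

Let $\Gamma_m$ be the union of the faces of $K^*$ on which $m$ is negative
away from the origin. We view $\CC[\Gamma_m]$ as a quotient of $\CC[K^*]$. For
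a face $\tau$ let $\Osc^\tau\subseteq\Osc$ be generated by the oscillators from
$M$ and from $N_\tau$. Its quotient $\Osc_\tau$ is the oscillator algebra of
the dual lattices $M_\tau={\rm Hom}(N_\tau,\ZZ)$ and $N_\tau$. For
$\CC[\tau]$-modules, Lemma \ref{estimate} and its proof hold with either of
these algebras in place of $\Osc$.

\begin{proposition}\label{vanish}
{\rm(a)} If $m\notin K$, then $F_m(\CC[K^*])$ is exact in weights $\leq0$.

{\rm(b)} If $m\notin K$, then $F_m(\CC[\Gamma_m])$ is exact in weight $0$.

{\rm(c)} Let $\tau\subseteq\Gamma_m$, and form $F_m(\CC[\tau^\circ])$ with
$\Osc^\tau$ or $\Osc_\tau$. Its weight zero part is exact in fermion numbers
$>2\dim\tau$.
\end{proposition}

\begin{proof}
The weights of $\Osc$ are nonnegative. So for (a) and (b) it suffices to find
$A$ with $H_A^*(\MM)_n=0$ whenever $m\cdot n\leq0$.

(a) Take $A=\{\nu:m\cdot\nu<0\}$, which is not empty. Call a facet of $K^*$
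\emph{visible} if its inner normal is negative on $n$. The degree $n$ part of
the \v Cech complex has a basis of those subsets of $A$ that lie in no visible
facet. If no facet is visible, it is exact. Otherwise we must show that the
simplicial complex of the subsets that do lie in a visible facet is acyclic.
A face of $K^*$ meets $A$ if and only if it meets the polyhedron
$\Pi=K^*\cap\{m\leq-1\}$. By the nerve lemma, our simplicial complex is
homotopy equivalent to the intersection of $\Pi$ with the union of the visible
facets. Move each point of $\Pi$ in the direction $n$ for as long as it stays
in $K^*$. Since $m\cdot n\leq0$, this is a continuous retraction of $\Pi$ onto
that intersection, which is therefore contractible.

(b) Take $A=\Delta^*$. The module is filtered by the $\CC[\sigma^\circ]$ with
$\sigma\subseteq\Gamma_m$, so its local cohomology lies in degrees
$n\in-\Gamma_m$. Thus only $n=0$ matters. There the \v Cech complex
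calculates, again by the nerve lemma, the reduced cohomology of
$\Gamma_m\cap\{\dg=1\}$. This set is a retract of the nonempty convex set
$K^*\cap\{\dg=1\}\cap\{m\leq-\frac12\}$. Indeed, treat the faces of the
polytope $K^*\cap\{\dg=1\}$ that are not contained in $\{m\leq-\frac12\}$ in
order of decreasing dimension. In each of them, project to the boundary from
an interior point with $m>-\frac12$.

(c) Take $A=\Delta^*$. Then $i=\dim\tau$ and $n\in-\tau$, so $m\cdot n\geq0$.
The oscillator must have weight zero. Hence it lies in
$\wedge(\CC\tau)^{(0)}$ and has fermion number at most $\dim\tau$.
\end{proof}

A bigraded subquotient of $F^+$ which is $D_g$-exact is also $D$-exact.
Indeed, one can lower the top degree in $y$ of a cocycle until it becomes
negative. We use this below without comment.

\begin{corollary}\label{positive}
The algebra $V_{f,g}$ has no negative weights, and the standard cocycles
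identify its $B$-ring with $W_{f,g}$.
\end{corollary}

\begin{proof}
By Lemma \ref{key} and Proposition \ref{vanish}(a), in weights $\leq0$ we may
replace $F$ by $\bigoplus_{m\in K}F_m(\CC[K^*])$. This complex has no negative
weights, and its weight zero part is $V$. Now apply Theorem \ref{small}.
\end{proof}

\section{The trace}\label{sec.tr}

\begin{definition}
The \emph{trace} $\Tr\colon W_{f,g}\to\CC$ vanishes on the summands with
$\sigma\neq0$, and $\Tr[m,0,1]=\Res_K(x^{m+\dg})$.
\end{definition}

We need to evaluate the trace on cocycles that are not standard. Let $\bar F$
be the weight zero part of $\bigoplus_{m\in M}F_m(\CC[\Gamma_m])$. Since
$\Gamma_{m+\mu}\subseteq\Gamma_m$ for $\mu\in\Delta$, it is a quotient complex
of the weight zero part of $F^+$. Let
$\bar F^0\subset\bar F^1\subset\bar F$ be the subcomplexes given by $m\in K$
and by $m+\dg\in K$. Both inclusions are quasi-isomorphisms by Proposition
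\ref{vanish}(b).

The complex $\bar F^0=x^{-\dg}\CC[K]\otimes\wedge N_\CC^{(0)}$ is the Koszul
complex of the logarithmic derivatives of $f$. So
$x^{m-\dg}\mapsto\Res_K(x^{m+\dg})$ defines a functional on
$H(\bar F^0)=H(\bar F)$, which vanishes on odd classes. Standard cocycles with
$\sigma\neq0$ map to zero in $\bar F$. Hence this functional pulls back to the
trace on the $B$-ring, and we also denote it by $\Tr$.

Let $\pr$ be the projection which kills every monomial that contains an
oscillator other than $n^{(0)}$ and $n^{(1)}$, $n\in N_\CC$. For a face
$\sigma$ put
$$\Omega_\sigma=\prod_b b^{(0)}b^{(1)},$$
where $b$ runs over a basis of $N_\sigma$. This even element does not depend
on the basis.

\begin{proposition}\label{trace}
Let $v\in\bar F^1$ be a cocycle with
$\pr(v)=x^{-2\dg}\sum_iA_iB_i\,\Omega_\sigma$, where
$A_i\in\CC[(\sigma^*)^\circ]$ and $B_i\in\CC[\sigma^\circ]_{\dim\sigma}$. Then
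$$\Tr(v)=\sum_i\Res_{\sigma^*}(A_i)\Res_\sigma(B_i).$$
\end{proposition}

\begin{proof}
The monomials that occur in $\bar F^1$ are $x^{m-2\dg}y^n$ with $m\in K$,
$n\in K^*$ and $m\cdot n=0$. Only the terms of $D$ with $\mu\cdot n=0$ and
$m\cdot\nu=0$ survive, and these act by
$$
D_\mu=x^\mu\oint\mu^{ferm}(z)\Theta^-_\mu(z)\Theta^+_\mu(z),\qquad
D_\nu=y^\nu\oint z^{-2}\nu^{ferm}(z)\Theta^-_\nu(z)\Theta^+_\nu(z).
$$
A nonconstant term of $\Theta^-$ creates a bosonic oscillator. If there is no
such term, then a nonconstant term of $\Theta^+$ comes with $\mu^{(k)}$,
$k\geq0$, or with $\nu^{(k)}$, $k\geq2$. All of these are killed by $\pr$. So
$\pr$ is a chain map onto the complex $\mathcal K=\pr(\bar F^1)$ with the
differential
\begin{equation}\label{smalld}
\sum f(\mu)x^\mu\mu^{(-1)}+\sum g(\nu)y^\nu\nu^{(1)}.
\end{equation}
The part of $\mathcal K$ with $m\in K^\circ$ is $\bar F^0$. For any other $m$
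the second sum in \eqref{smalld} is exact by \eqref{exact}. So
$H(\bar F^0)=H(\mathcal K)$, and we may calculate the trace in $\mathcal K$.

Put $\langle A,B\rangle_\sigma=x^{-2\dg}AB\,\Omega_\sigma$, a cocycle of
$\mathcal K$. We show by induction on $\dim\sigma$ that its trace is
$\Res_{\sigma^*}(A)\Res_\sigma(B)$. For $\sigma=0$ this is the definition.

If $B=B'\partial_\xi g|_\sigma$ with $B'\in\CC[\sigma^\circ]$, then
$\langle A,B\rangle_\sigma$ is the differential of
$x^{-2\dg}AB'\xi^{(-2)}\Omega_\sigma$. So its class depends only on the image
of $B$ in $T_\sigma$. We may therefore take $B=B'\partial_\xi g|_\sigma$, where
$\sigma'$ is a facet with primitive inner normal $\xi$ and
$B'\in\CC[\sigma'^\circ]$. Choose $b\in N_\sigma$ with $\xi\cdot b=1$. Then $b$
is the primitive inner normal of the facet $\sigma^*$ of $\sigma'^*$. The
differential of $x^{-2\dg}AB'b^{(0)}\Omega_{\sigma'}$ is
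$$
\langle A\,\partial_bf|_{\sigma'^*},\,B'\rangle_{\sigma'}
-\langle A,\,B'\partial_\xi g|_\sigma\rangle_\sigma .
$$
It remains to apply \eqref{facet} to both $f$ and $g$.
\end{proof}

\section{Main Theorem}\label{sec.main}

Consider three standard cocycles $a_i=[m_i,n_i,\Psi_i]$ with
$n_i\in\sigma_i^\circ$ and $m_i\in(\sigma_i^*)^\circ$. We assume that
$R_1(\sigma_i,g)\neq0$, since other faces do not contribute to $W_{f,g}$. Let
$\tau$ be the smallest face that contains all $\sigma_i$, and put
\begin{gather*}
m=m_1+m_2+m_3-\dg,\qquad n=n_1+n_2+n_3\in\tau^\circ,\\
\rho=\sigma_1\cap\sigma_2\cap\sigma_3,\qquad
U_0=\CC\sigma_1\cap\CC\sigma_2\cap\CC\sigma_3,\qquad
u_i=\dim\tau-\dim\sigma_i .
\end{gather*}
For $\{i,j,k\}=\{1,2,3\}$ choose a complement $U_k$ to $U_0$ in
$\CC\sigma_i\cap\CC\sigma_j$. For $\nu\in\Delta^*$ we have $m\cdot\nu\geq-1$,
with equality exactly when $\nu\in\rho$. If $\nu\notin\tau$, then
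$m\cdot\nu\geq2$.

\begin{lemma}\label{split}
If $m\leq0$ on $\tau$, then $\CC\tau=U_0\oplus U_1\oplus U_2\oplus U_3$, and
$\CC\sigma_k$ is obtained by omitting $U_k$. In particular, $\dim U_k=u_k$ and
$\sum\dim\sigma_i=2\dim\tau+\dim U_0$.
\end{lemma}

\begin{proof}
Each $\nu\in\Delta^*\cap\tau$ has $\sum m_i\cdot\nu\leq1$, so it lies in at
least two of the $\sigma_i$. Hence the four spaces span $\CC\tau$. The rest
follows because $\CC\sigma_k$ meets $U_k$ in zero and contains the other three.
\end{proof}

\begin{definition}
Let $\mathcal E$ be the set of Cayley systems $E$ on $\tau$ such that
$$\sum_{e\in E}e=-m|_\tau,\qquad 2|E|=\dim\rho .$$
The triple $(m_1,m_2,m_3)$ is \emph{admissible} if $\mathcal E\neq\emptyset$
and $U_0=\CC\rho$.
\end{definition}

Every $E\in\mathcal E$ has support $\rho$. We put
$$
f_e=\sum_{\mu\in\Delta,\ \mu|_\tau=e}f(\mu)x^\mu,\qquad f_E=\prod_{e\in E}f_e .
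$$
Then $x^mf_E\in\CC[(\tau^*)^\circ]$. For an admissible triple choose generators
$\omega_k$ of the top exterior powers of the $U_k$. By trilinearity we may
assume that
\begin{equation}\label{orient}
\Psi_1=\omega_0\wedge\omega_2\wedge\omega_3,\quad
\Psi_2=\omega_0\wedge\omega_3\wedge\omega_1,\quad
\Psi_3=\omega_0\wedge\omega_1\wedge\omega_2 .
\end{equation}
Define $\delta$, up to sign, as the ratio of
$\omega_0\wedge\omega_1\wedge\omega_2\wedge\omega_3$ to a generator of
$\wedge^{\dim\tau}N_\tau$. Define $J_E$ by \eqref{jac} with this $\omega_0$.

\begin{theorem}\label{main}
Let $f$ and $g$ be non-degenerate. The $B$-ring of $V_{f,g}$ is $W_{f,g}$, and
its product is determined by the following rules.

{\rm(a)} The pairing $\Tr(ab)$ is perfect, and different summands of $W_{f,g}$
are orthogonal. If $\Psi$ generates $\wedge^dN_\sigma$, $d=\dim\sigma$, then
on the summand of $\sigma$
$$
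\Tr([m_1,n_1,\Psi][m_2,n_2,\Psi])=(-1)^{\dg\cdot n_1+\binom d2}
\Res_{\sigma^*}(x^{m_1+m_2})\Res_\sigma(y^{n_1+n_2}).
$$

{\rm(b)} If $(m_1,m_2,m_3)$ is not admissible, then $\Tr(a_1a_2a_3)=0$.

{\rm(c)} Suppose that it is admissible, and let $\dim\rho=2l$. Then
$R_1(\sigma_i,g)$ is spanned by the $y^{n_i}$ with $m\cdot n_i=-l$. For such
$n_1,n_2,n_3$ we have $\Tr(a_1a_2a_3)=0$ unless $m_k\cdot n=u_k$ for $k=1,2,3$.
In that case
$$
\Tr(a_1a_2a_3)=(-1)^\epsilon\,\delta^2\sum_{E\in\mathcal E}
\Res_{\tau^*}(x^mf_E)\,\Res_\tau(y^n/J_E),
$$
where
$\epsilon=m_1\cdot n_2+m_2\cdot n_1+m_3\cdot n_1+\sum_{k=1}^3\binom{u_k}2$.

The $A$-ring is given by the same rules with $(K,f)$ and $(K^*,g)$ exchanged.
\end{theorem}

\begin{proof}
The first and last assertions are Corollary \ref{positive} and Remark \ref{AB}.
Part (a) follows from (b) and (c) with $a_3=[\dg,0,1]$, together with
Proposition \ref{res}. Indeed, such a triple is admissible exactly when
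$\sigma_1=\sigma_2$, and then $\mathcal E=\{\emptyset\}$. The spanning claim in
(c) is Proposition \ref{cayley}(c) for the restriction of any
$E\in\mathcal E$ to $\sigma_i$. We prove the rest in five steps.

\smallskip\noindent
\emph{Step 1. A representative of the product.}
Let $\Psi(z)$ be obtained from $\Psi$ by replacing each vector $b$ by
$\sum_{k\geq0}b^{(k)}z^k$. By \eqref{vertex}, the product
$a_1(z_1)a_2(z_2)a_3(z_3)$ applied to the vacuum is the expansion of
\begin{equation}\label{three}
\prod_{i\neq j}(z_j-z_i)^{(m_i-\dg)\cdot n_j}\ x^{m-2\dg}y^n\,
\Psi_1(z_1)\Psi_2(z_2)\Psi_3(z_3)\prod_i\Theta^-_{m_i-\dg+n_i}(z_i).
\end{equation}
The weight zero component of \eqref{three} is a rational function with values
in the cocycles of $F^+$. In $V_{f,g}$ the three fields supercommute, so the
class of \eqref{three} is a power series. Its terms of degree $k$ have weight
$k$, and its constant term is $a_1a_2a_3$. Hence for any distinct complex
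numbers $z_i$ the weight zero component is a cocycle that represents
$a_1a_2a_3$. Let $w$ be its image in $\bar F$.

We have $w=0$ unless $\tau\subseteq\Gamma_{m-\dg}$, that is, unless $m\leq0$ on
$\tau$. We assume this from now on. By Lemma \ref{split}, $w$ has fermion
number $2\dim\tau+\dim U_0$. The trace vanishes on odd classes, so we may also
assume that $\dim U_0=2l$ is even. Both assumptions hold for admissible
triples.

\smallskip\noindent
\emph{Step 2. Descent.}
Let $C\subset\bar F$ be the weight zero part of
$$
\bigoplus_{m'}x^{m'-2\dg}\,\CC[\tau^\circ]\otimes\Osc^\tau,\qquad
m'\in m+K,\quad m'\leq0\text{ on }\tau .
$$
For these $m'$ we have $\Gamma_{m'-\dg}=\tau$, so $C$ is a subcomplex. It
contains $w$. If $\mu|_\tau=0$, then $D_\mu$ vanishes on $C$, because its field
has no pole there.

Let $v\in C$ be a cocycle of fermion number $>2\dim\tau$. It is killed by both
$D_f$ and $D_g$. By Proposition \ref{vanish}(c) we have $v=D_gu$. So $v$ is
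cohomologous to $-D_fu$, whose fermion number is smaller by two. After $l$ such
steps we see that $w$ is cohomologous in $C$ to a cocycle $w'$ of fermion
number $2\dim\tau$ and of degree $\dg\cdot n-l$ in $y$. It is supported on
exponents $m'=m+\mu_1+\dots+\mu_l$ with all $\mu_j|_\tau\neq0$.

The $\mu_j|_\tau$, together with $-m'|_\tau$ if it is nonzero, form a Cayley
system with support $\rho$. Since $R_1(\sigma_1,g)\neq0$, Proposition
\ref{cayley}(a) shows that this system has at most $\frac12\dim\rho\leq l$
elements. Hence $m'|_\tau=0$ and $\dim\rho=2l$. Thus $w'=0$ unless the triple
is admissible, which proves (b).

Assume now that the triple is admissible. All exponents $m'$ of $w'$ lie in
$(\tau^*)^\circ$, so $w'\in\bar F^1$. By the fermion number, $\pr(w')$ is a
multiple of $\Omega_\tau$. So Proposition \ref{trace} applies to $w'$. In
particular, the trace vanishes unless
\begin{equation}\label{degree}
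\dg\cdot n=\dim\tau+l .
\end{equation}

\smallskip\noindent
\emph{Step 3. The sum over Cayley systems.}
We pass to the lattice vertex algebra of $M_\tau\oplus N_\tau$ and replace $g$
by $g|_\tau$. For a Cayley system $I$ on $\tau$ with sum $e_I$, let $C_I$ be
the weight zero part of $x^{-e_I-2\dg}\CC[\tau^\circ]\otimes\Osc_\tau$. The
operators $D_e\colon C_I\to C_{I\setminus e}$, $e\in I$, anticommute with each
other and with $D_g$. Let $\lambda_\emptyset\colon C_\emptyset\to\CC$ take
$\Res_\tau$ of the coefficient of $\Omega_\tau$. By \eqref{smalld},
$\lambda_\emptyset D_g=0$.

We claim that there are functionals $\lambda_I$ on $C_I$, supported in fermion
number $2\dim\tau+2|I|$, such that
\begin{equation}\label{recursion}
\lambda_ID_g=-\sum_{e\in I}\lambda_{I\setminus e}D_e .
\end{equation}
We argue by induction on $|I|$. The right side vanishes on the image of $D_g$,
by the induction hypothesis and anticommutativity. It is supported in fermion
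number $2\dim\tau+2|I|-1>2\dim\tau$. By Proposition \ref{vanish}(c) it vanishes
on the kernel of $D_g$, so it factors through $D_g$.

For $v\in C$ with exponent $m'$, let $\bar v$ be its image in the new vertex
algebra, and put
$$
\lambda(v)=\sum_{I:\ e_I=-m'|_\tau}\Res_{\tau^*}(x^{m'}f_I)\,\lambda_I(\bar v).
$$
Then
$$
\lambda(D_fv)=\sum_I\Res_{\tau^*}(x^{m'}f_I)\sum_{e\in I}
\lambda_{I\setminus e}(D_e\bar v)=-\lambda(D_gv).
$$
So $\lambda$ vanishes on coboundaries. Proposition \ref{trace} gives
$\Tr(w')=\lambda(w')$. By the fermion number, only systems with $l$ elements
contribute to $\lambda(w)$. Therefore
\begin{equation}\label{sum}
\Tr(a_1a_2a_3)=\lambda(w)=\sum_{E\in\mathcal E}\Res_{\tau^*}(x^mf_E)\,
\lambda_E(\bar w).
\end{equation}

\smallskip\noindent
\emph{Step 4. Calculation of $w$.}
Assume that $m\cdot n_i=-l$ for all $i$. Then
$\dg\cdot n=\sum m_k\cdot n+3l$, so the conditions $m_k\cdot n=u_k$ imply
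\eqref{degree}. Hence we may assume \eqref{degree}. For $\{i,j,k\}=\{1,2,3\}$
we have $(m_i-\dg)\cdot n_j=-m_k\cdot n_j-l$. So the scalar factor in
\eqref{three} is
$$
(-1)^{m_1\cdot n_2+m_2\cdot n_1+m_3\cdot n_1+l}
\prod_{i<j}(z_j-z_i)^{-m_k\cdot n-2l}.
$$
By \eqref{orient}, and because $\omega_0$ is even, the fermionic factor is
$$
\omega_0(z_1)\omega_0(z_2)\omega_0(z_3)\prod_{i<j}\omega_k(z_i)\omega_k(z_j).
$$
The lowest weight term of $\omega_k(z_i)\omega_k(z_j)$ is
$(z_j-z_i)^{u_k}\omega_k^{(0)}\omega_k^{(1)}$. By the Vandermonde determinant,
that of the first three factors is
$\prod_{i<j}(z_j-z_i)^{2l}\,\omega_0^{(0)}\omega_0^{(1)}\omega_0^{(2)}$. Moreover
$$
\prod_{k=0}^3\omega_k^{(0)}\omega_k^{(1)}
=(-1)^{l+\sum_{k=1}^3\binom{u_k}2}\,\delta^2\,\Omega_\tau .
$$
The lowest weight term of \eqref{three} therefore has weight
$(m-\dg)\cdot n+\dim\tau+4l$, which is zero by \eqref{degree}. Consequently
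$$
w=(-1)^\epsilon\delta^2\prod_{i<j}(z_j-z_i)^{u_k-m_k\cdot n}\
x^{m-2\dg}y^n\,\Omega_\tau\,\omega_0^{(2)} .
$$
The trace of $w$ does not depend on the $z_i$. So it is zero unless all three
exponents $u_k-m_k\cdot n$ vanish.

\smallskip\noindent
\emph{Step 5. Division by the Jacobian.}
Fix $E=\{e_1,\dots,e_l\}\in\mathcal E$. The numbers $e_j\cdot n_i$ are positive
and their sum over $j$ is $l$, so $y^n\in\CC[\tau^\circ]_{\bf 3}$. We omit the
powers of $x$ from the notation. By \eqref{sum} and Step 4, it remains to show
that
\begin{equation}\label{last}
\lambda_E(h\,\Omega_\tau\,\omega_0^{(2)})=\Res_\tau(h/J_E)
\end{equation}
for all $h\in\CC[\tau^\circ]_{\bf 3}$ of degree $\dim\tau+l$.

For $\beta\in\CC[\tau^\circ]\otimes\wedge\CC\tau$ and $I\subseteq E$, write
$\{\beta\}_I$ for the element $\Omega_\tau\beta^{(2)}$ of $C_I$, provided it
has weight zero. It contains no bosonic oscillators, and it is killed by
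$\nu^{(k)}$ for $\nu\in\tau$ and $k\leq1$. So \eqref{vertex} gives
$$
D_g\{\beta\}_I=\Big\{\sum_{e_j\in I}dG_j\wedge\beta\Big\}_I .
$$
If $\beta$ has multidegree ${\bf k}$, then $D_{e_j}$ acts by
$\oint(-z)^{k_j}e_j^{ferm}(z)\Theta^-_{e_j}(z)$. The fermion has a pole of
order at most three, and its leading coefficient is the contraction
$\iota_{e_j}$ on $\beta$. Thus
$$
D_{e_j}\{\beta\}_I=\{\iota_{e_j}\beta\}_{I\setminus e_j}\ \text{ if }k_j=2,
\qquad D_{e_j}\{\beta\}_I=0\ \text{ if }k_j\geq3 .
$$

We treat the terms of \eqref{divide} separately, and take them to be
homogeneous. The element $u=\{h_j\,\iota_{e_j}\omega_0\}_E$ satisfies
$D_gu=\{G_jh_j\omega_0\}_E$, because $dG_i\wedge\omega_0=0$ for all $i$. It is
killed by all $D_{e_i}$. By \eqref{recursion}, the term $G_jh_j$ contributes
zero to \eqref{last}.

For the term $J_Eh'$ put $\beta_I=h'\bigwedge_{e_i\in I}(\nu_i\wedge dG_i)$, so
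that $\beta_E=J_Eh'\omega_0$. For $e_j\in I$ the element
$u=\{\nu_j\wedge\beta_{I\setminus e_j}\}_I$ satisfies
$$
D_gu=-\{\beta_I\}_I,\qquad
D_{e_j}u=\{\beta_{I\setminus e_j}\}_{I\setminus e_j},
$$
and it is killed by the other $D_{e_i}$, $e_i\in I$. By \eqref{recursion}, the
number $\lambda_I\{\beta_I\}_I$ does not depend on $I$. For $I=\emptyset$ it
equals $\Res_\tau(h')$. This proves \eqref{last} and the theorem.
\end{proof}

\begin{remark}
For an admissible triple, the restrictions of $m_1,m_2,m_3$ to $\tau$ and the
elements of $E$ add up to $\dg$. Suppose that $\tau\neq0$ and that
$\dg|_\tau$ is not a sum of two nonzero integral linear functions that are
nonnegative on $\tau$. Then, up to order, the only triples of faces that
generate $\tau$ and can have a nonzero three-point function are
$(\tau,\tau,0)$ and, if $\dim\tau=2$, $(\tau,\tau,\tau)$. All other couplings
come from cones over polytopes of lattice width one.
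\end{remark}

\begin{example}\label{edge}
Let $\sigma_1=\sigma_2=\sigma_3=\sigma$ be the cone over an edge of lattice
length $k\geq2$. Choose a basis $\nu,b$ of $N_\sigma$ such that the edge joins
$\nu$ and $\nu+kb$, and put $p=y^\nu$, $t=y^b$. Then $g|_\sigma=p\,\gamma(t)$,
where $\gamma$ has $k$ distinct nonzero roots. The only Cayley system that can
occur consists of $e=\dg|_\sigma$. With $\omega_0=\nu\wedge b$ its Jacobian is
$J=p\,t\gamma'(t)$.

The space $R_1(\sigma,g)$ has the basis $pt,\dots,pt^{k-1}$. The map
$B\mapsto\bar B=B/J$ identifies it with the functions on the roots of $\gamma$
whose sum is zero. In degree two we have
$\Res_\sigma(h)=-\sum_{\gamma(t)=0}h/J^2$. Indeed, this sum vanishes on
$\II_\sigma\CC[\sigma^\circ]$ and equals $1$ on $\gamma(0)pJ$. So for
$a_i=x^{-\dg}A_iB_i\,\omega_0^{(0)}$ the theorem gives
$$
\Tr(a_1a_2a_3)=-\Res_{\sigma^*}(A_1A_2A_3\,x^{-\dg}f_e)
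\sum_{\gamma(t)=0}\bar B_1(t)\bar B_2(t)\bar B_3(t).
$$
The last factor is the invariant cubic form of the root system $A_{k-1}$. This
should be compared with Mavlyutov's products of non-polynomial deformations
\cite{M1,M2}, in which root systems of type $A$ also appear.
\end{example}

\section{Independence of the K\"ahler parameters}\label{sec.dec}

The formula of Theorem \ref{main} involves $g$. We now show that the
isomorphism class of the ring does not. Let $\mathcal U$ be the set of
non-degenerate $g$, which is Zariski open in a vector space. Let
$\widehat R_1(\sigma,g)$ be the image of $\CC[\sigma^\circ]$ in
$$\CC[\sigma]\Big/\sum_\xi(\partial_\xi+\partial_\xi g|_\sigma)\CC[\sigma],$$
filtered by degree. Define $\widehat W_{f,g}$ by replacing $R_1(\sigma,g)$ with
$\widehat R_1(\sigma,g)$ in $W_{f,g}$.

Let $Q=G^-_{(0)}=\sum_j\sum_k(m^j)_k(n^j)^{(k)}$, where $m^j$ and $n^j$ are
dual bases. It is an odd derivation of $F$ of weight zero and square zero,
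which anticommutes with $D$ \cite[Proposition 4.6]{B2}. On $V$ it multiplies
$x^{m-\dg}y^n\Psi^{(0)}$ by $n^{(0)}$, so it kills the standard cocycles. We
use three known results.

\smallskip\noindent
(i) The associated graded space of $\widehat R_1(\sigma,g)$ is $R_1(\sigma,g)$,
and the standard cocycles identify $\widehat W_{f,g}$ with $H(V,D+Q)$
\cite[Theorems 4.3 and 4.7]{B4}.

\smallskip\noindent
(ii) The spaces $\widehat R_1(\sigma,g)$ form a polarizable variation of pure
Hodge structure on $\mathcal U$. The Hodge filtration is the degree filtration,
and the connection is $\partial/\partial g(\nu)+y^\nu|_\sigma$. For
$\dim\sigma\geq2$ this is the lowest weight part of the primitive middle
cohomology of the hypersurface $g|_\sigma=0$ in a torus of dimension
$\dim\sigma-1$. See \cite{Ba,St} and the account in \cite[Section 4]{KM}.

\smallskip\noindent
(iii) The Hodge components of a global flat section of a polarizable variation
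of Hodge structure on a smooth quasi-projective variety are flat
\cite[Theorem 7.22]{Sch}.

\begin{theorem}\label{decouple}
For a fixed non-degenerate $f$, the $B$-rings of $V_{f,g}$ are isomorphic as
superalgebras for all non-degenerate $g$. Likewise, the $A$-ring does not
depend on $f$.
\end{theorem}

\begin{proof}
Let $F'$ be the weight zero part of $\bigoplus_{m\in K-\dg}F_m(\CC[K^*])$.
Grade it by the total degree in $x$ and $y$. The grading is bounded below and
has finite-dimensional pieces. The operator $D$ has degree one, and $Q$ has
degree zero. By Proposition \ref{vanish}(a) the complex $F'/V$ is $D$-exact,
and hence also $(D+Q)$-exact. The operation $a_{(-1)}b$ maps $V\otimes V$ to
$F'$, so by (i) it induces a product $*$ on $\widehat W_{f,g}$.

Let $a$ and $b$ be homogeneous standard cocycles. Write $a_{(-1)}b=c+Du$, where
$c$ is a sum of standard cocycles of the same degree as $a_{(-1)}b$. Then
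$a_{(-1)}b$ is $(D+Q)$-cohomologous to $c-Qu$. The element $Qu$ has smaller
degree and is killed by both $D$ and $Q$, so we can repeat the procedure. Thus
$*$ respects the degree filtration, and its associated graded product is that
of the $B$-ring. The graded dimension of $H(F',D)=W_{f,g}$ is constant on
$\mathcal U$, so $D$ has constant rank in each degree. Hence the procedure can
be carried out holomorphically in $g$, locally on $\mathcal U$.

The operator $X_\nu=\oint y^\nu(z)$ is an even derivation which preserves $F'$
and commutes with $D$. It satisfies $[Q,X_\nu]=D_\nu$. So
$\nabla_\nu=\partial/\partial g(\nu)+X_\nu$ is a derivation which commutes with
$D+Q$. On standard cocycles it acts as the connection in (ii). Therefore the
product $*$ is flat.

The Hodge decompositions split the degree filtrations and identify $W_{f,g}$
with $\widehat W_{f,g}$. The product of the $B$-ring becomes the
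degree-preserving part $*_0$ of $*$. Choose homogeneous bases of the spaces
$R_1(\sigma^*,f)\otimes\wedge^{\dim\sigma}\CC\sigma$. With respect to them, the
matrix coefficients of $*$ are global flat sections of the variations
$$
{\rm Hom}\big(\widehat R_1(\sigma_1,g)\otimes\widehat R_1(\sigma_2,g),\,
\widehat R_1(\sigma_3,g)\big).
$$
Each coefficient of $*_0$ is one Hodge component of the corresponding
coefficient of $*$. By (iii) it is flat. So parallel transport along a path in
the connected variety $\mathcal U$ is an isomorphism of $B$-rings.
\end{proof}

\section{Open questions}

\begin{question}
We have not treated the partial lattice algebras $V^\Sigma_{f,g}$ of
\cite[Section 7]{B2}, which correspond to large radius limits. Does Theorem
\ref{main} extend to them? The main issue is to replace the division by $J_E$
when $\CC[K^*]$ degenerates.
\end{question}

\begin{question}
The weight zero part of $F$ should induce higher operations on $W_{f,g}$. Are
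these also given by sums over Cayley systems?
\end{question}

\end{document}
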